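\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}\xspace}
\newcommand{\F}{\ensuremath{\mathcal{F}}\xspace}
\newcommand{\Recognition}{\textsc{Recognition}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A Short Proof that Recognizing Geometric Hypergraphs is
$\exists\mathbb{R}$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A hypergraph is represented by a family of sets in $\R^d$ if its vertices can
be placed so that every hyperedge is cut out by a member of the family.
Bertschinger, El~Maalouly, Kleist, Miltzow, and Weber proved that deciding
representability is \ER-complete for the translates of any convex, bi-curved,
difference-separable, and computable set in dimension $d\geq2$. We give a short
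proof of their theorem. It starts from the Mn\"ev--Shor theorem, as theirs
does, but needs no pseudohyperplanes, no cell counting, and no curvature
estimates. The hypergraph is given by one formula, and a single linear
dependence proves the reduction sound in every dimension.

\keywords{Geometric hypergraph \and recognition \and existential theory of the
reals \and order type \and halfspace \and convex set.}
\end{abstract}

\section{Introduction}\label{sec:introduction}

A natural way to draw a hypergraph is to mark a point for each vertex and to
enclose the points of each hyperedge in a copy of one fixed shape. Whether this
is possible depends on both the hypergraph and the shape.

As a small example, take unit disks and let every set of vertices be a
hyperedge. With three vertices, the corners of a small triangle will do. With
four vertices there is no drawing. Indeed, the disks of two complementary
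hyperedges yield a line between the two point sets, namely the bisector of
their centers. But four points in the plane satisfy an affine dependence, and
no line separates those with positive coefficients from the rest. We show that
these two observations, suitably extended, also explain why finding such
drawings is hard.

\paragraph{Problem Definition.}
Let \F be a family of subsets of $\R^d$. A \emph{representation} of a
hypergraph $H=(V,E)$ by \F consists of points $p_u\in\R^d$ for $u\in V$ and
sets $s_e\in\F$ for $e\in E$ such that $p_u\in s_e$ exactly when $u\in e$. The
problem \Recognition(\F) asks whether the input hypergraph has one. Both $d$
and \F are fixed.

\paragraph{Bi-curved, Difference-separable, and Computable Convex Sets.}
We use the following notions of Bertschinger et al.~\cite{source} for a convex
set $C\subseteq\R^d$.
\begin{itemize}
\item $C$ is \emph{computable} if a real RAM can test membership in $C$ in
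polynomial time.
\item $C$ is \emph{difference-separable} if for all translates $C_1,C_2$ of
$C$, the sets $C_1\setminus C_2$ and $C_2\setminus C_1$ lie in opposite open
halfspaces of some hyperplane.
\item $C$ is \emph{bi-curved} if it has two distinct supporting hyperplanes
orthogonal to a common unit vector $v$, each of which touches $C$ in just one
point, and $C$ is smooth at these two points.
\end{itemize}
As in \cite[Section~1 and Appendix~C]{source}, smoothness concerns a piece of
the boundary around each touching point. We use only that every point of these
two pieces has a unique supporting hyperplane. If $C$ is not closed, touching
refers to the closure~$\overline C$.\footnote{For difference-separable sets
this makes no difference. Suppose the two hyperplanes meet $C$ only in $c^+$
and $c^-$, and the first contains another point $c\in\overline C$. Then $C$ and
$C+c-c^-$ are disjoint, but they cannot be strictly separated, because the
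latter contains $c$.}
A bi-curved set has interior points, by the uniqueness of the supporting
hyperplanes. It is also bounded, since a ray in $\overline C$ starting at a
touching point would have to stay in the touching hyperplane.

\subsection{Results}

We give new proofs of two known theorems. The first serves as a step towards
the second, which is our goal.

\begin{theorem}[Tanenbaum, Goodrich, Scheinerman~\cite{tgs}; see
also~\cite{source}]\label{thm:halfspaces}
If $d\geq2$ and \F consists of the halfspaces of $\R^d$, then
\Recognition(\F) is \ER-complete.
\end{theorem}

\begin{theorem}[Bertschinger et al.~\cite{source}]\label{thm:translates}
If $d\geq2$ and \F consists of the translates of a convex, bi-curved,
difference-separable, and computable set $C\subseteq\R^d$, then
\Recognition(\F) is \ER-complete.
\end{theorem}

Beyond elementary linear algebra and convexity, we rely on two results, both of
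which are also used in~\cite{source}: the Mn\"ev--Shor theorem and the
description of \ER by real verification algorithms.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the argument and compares it with the
original one. Section~\ref{sec:membership} settles membership, and
Section~\ref{sec:ordertypes} states the problem we reduce from. Hardness is
proved in Section~\ref{sec:halfspaces} for halfspaces and in
Section~\ref{sec:translates} for translates.

\subsection{Related work}

\paragraph{The Existential Theory of the Reals.}
The class \ER consists of the problems that reduce in polynomial time to the
solvability of a system of integer polynomial equations and inequalities over
the reals. The compendium~\cite{compendium} surveys its complete problems.

\paragraph{Geometric Hypergraphs and Intersection Graphs.}
The closest work is~\cite{source}; its journal version~\cite{journal} also
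treats homothets. Our comparisons refer to the proof in~\cite{source}. From it
we keep the membership argument, the use of two translates per hyperplane, and
the idea of flattening and shrinking a configuration until $C$ looks like a
halfspace. Encoding a hyperplane by two large balls goes back to McDiarmid and
M\"uller~\cite{mm} and to Kang and M\"uller~\cite{km}. The latter also show,
for every $d\geq2$, that it is hard to realize given sign vectors by
hyperplanes in $\R^d$. Peters~\cite{peters} applies their theorem to approval
preferences, which amounts to recognizing hypergraphs of balls and of unit
balls. We do not use these hardness results.

\paragraph{Order Types and Sign Rank.}
It is classical that the subsets cut off by halfspaces determine the order type
of a point set up to reflection~\cite{gp,om}. For $d=2$, our hyperedges are the
topes of an oriented matroid. Bhangale and Kopparty~\cite{bk} use these to
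prove that sign rank is hard, by an argument about the cells of pseudoline
arrangements. Our use of a linear dependence is the one familiar from Radon's
theorem and from the orthogonality of circuits and topes~\cite{om};
Lienkaemper~\cite{lienkaemper} applies it to related rank problems.

\subsection{Overview of Proof Techniques}\label{sec:overview}

The proof in~\cite{source} introduces partial pseudohyperplane arrangements in
$\R^d$ and first shows that stretching them is hard. It then doubles every
pseudohyperplane, puts a vertex into every cell, and checks that these cells
survive a stretching. Halfspaces are replaced by translates using bounds on the
curvature and thickness of a scaled copy of $C$. A stretching is recovered by
counting cells and by an argument with cones.

We use no arrangement. Starting from prescribed orientations of the triples of
$n$ elements, we take the elements themselves as vertices and add $d-2$ further
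vertices. These play the role of the ``canvas'' hyperplanes
in~\cite[Appendix~B]{source}. A hyperedge consists of everything to the left of
a pair $(i,j)$, together with an arbitrary selection from $i$, $j$, and the
added vertices. This freedom lets a hyperedge match the signs of any unwanted
linear dependence and thereby refute it. That one step, in
Lemma~\ref{lem:sound}, yields both non-degeneracy and the correct orientations,
for all $d$ at once.

The hypergraph is closed under complements, so passing from translates to
halfspaces is immediate. For the converse, it suffices that a ray entering the
tangent halfspace at a smooth point also enters $C$.

\section{Membership}\label{sec:membership}

Erickson, van der Hoog, and Miltzow~\cite{ehm} showed that a problem is in \ER
if and only if its yes-instances have certificates of polynomially many real
numbers that a real RAM can verify in polynomial time. For translates, the
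certificate lists the points $p_u$ and translation vectors $t_e$. The verifier
checks that $p_u-t_e\in C$ exactly when $u\in e$, which is possible because $C$
is computable. For halfspaces, the certificate lists the points and the
coefficients of the halfspaces. This proves membership in both theorems.

\section{Order Type Realizability}\label{sec:ordertypes}

Let $n\geq3$ and $[n]=\{1,\dots,n\}$. A \emph{sign map} $\chi$ assigns $+1$ or
$-1$ to each ordered triple of distinct elements of $[n]$, and changes sign
when two entries are swapped. It is \emph{realizable} if there are vectors
$a_1,\dots,a_n\in\R^3$ with
\[
  \sgn\det(a_i,a_j,a_k)=\chi(i,j,k)\qquad\text{for all distinct }i,j,k.
\]

\begin{theorem}[Mn\"ev~\cite{mnev}, Shor~\cite{shor}]\label{thm:mnev}
Deciding whether a sign map is realizable is \ER-hard.
\end{theorem}

This is the hardness of realizing uniform oriented matroids of rank three, or
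equivalently of stretching simple pseudoline arrangements;
see~\cite[Chapters~6 and~8]{om}. We will not need the oriented matroid axioms.

Reversing $\chi$ on all triples that contain a given element $k$ does not
affect realizability, as it corresponds to replacing $a_k$ by $-a_k$. Doing so
for every $k\geq3$ with $\chi(1,2,k)=-1$, we may assume that
\begin{equation}\label{eq:normal}
  \chi(1,2,k)=+1\qquad\text{for all }k\geq3.
\end{equation}

\section{Hardness for Halfspaces -- Proof of
Theorem~\ref{thm:halfspaces}}\label{sec:halfspaces}

A hypergraph is representable by halfspaces if and only if there are points
$p_u\in\R^d$ and affine functions $f_e$ with
\begin{equation}\label{eq:signs}
  f_e(p_u)>0\ \text{ for }u\in e,\qquad f_e(p_u)<0\ \text{ for }u\notin e.
\end{equation}
Indeed, bounding hyperplanes can be shifted off the finitely many points, and
functions satisfying~\eqref{eq:signs} can be perturbed to be non-constant.

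Let $\chi$ be a sign map satisfying~\eqref{eq:normal}, and let $Z$ be a set of
$d-2$ new elements. For distinct $i,j\in[n]$ put
\[
  B_{ij}=\{i,j\}\cup Z,\qquad
  L_{ij}=\{k\in[n]\setminus\{i,j\}\mid\chi(i,j,k)=+1\}.
\]
Our hypergraph $H_\chi=(V,E)$ is
\[
  V=[n]\cup Z,\qquad
  E=\{L_{ij}\cup S\mid i,j\in[n],\ i\neq j,\ S\subseteq B_{ij}\}.
\]
It has at most $2^dn^2$ hyperedges and can be written down in polynomial
time.\footnote{The empty hyperedge may be omitted, since a distant halfspace or
translate always represents it. Any two vertices are distinguished by a
hyperedge, so their points are distinct in every representation.}
The complement of $L_{ij}\cup S$ is $L_{ji}\cup(B_{ij}\setminus S)$, so $E$ is
closed under complements. By~\eqref{eq:normal}, the set $V=L_{12}\cup B_{12}$
is itself a hyperedge.

\begin{lemma}\label{lem:complete}
If $\chi$ is realizable, then $H_\chi$ is representable by halfspaces
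in~$\R^d$.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_n$ realize $\chi$. In $\R^{d+1}=\R^3\times\R^{d-2}$, put
$p_i=(a_i,0)$ for $i\in[n]$, and let the $p_u$ with $u\in Z$ be the last $d-2$
unit vectors.

Consider a hyperedge $e=L_{ij}\cup S$. The linear form $g(x,y)=\det(a_i,a_j,x)$
vanishes at $p_u$ for $u\in B_{ij}$, and has the sign required
by~\eqref{eq:signs} at every other~$p_u$. The $p_u$ with $u\in B_{ij}$ are
linearly independent, so some linear form $h$ has the required signs on them.
Hence $f_e=g+\varepsilon h$ satisfies~\eqref{eq:signs} for small
$\varepsilon>0$.

Finally, divide each $p_u$ by the positive number $f_V(p_u)$. This preserves
all signs and moves the points into the hyperplane $\{f_V=1\}$, which is a copy
of $\R^d$ on which every $f_e$ is affine. \qed
\end{proof}

\begin{lemma}\label{lem:sound}
If $H_\chi$ is representable by halfspaces in $\R^d$, then $\chi$ is
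realizable.
\end{lemma}
\begin{proof}
Take $p_u$ and $f_e$ as in~\eqref{eq:signs}. Identify $\R^d$ with
$\R^d\times\{1\}\subseteq\R^{d+1}$, so that the $f_e$ extend to linear forms.
Let $D(x,y,z)$ be the determinant whose $d+1$ columns are $x,y,z$, followed by
the $p_u$ with $u\in Z$ in a fixed order.

Fix $i\neq j$ and consider
\[
  Q=\conv\{\chi(i,j,k)\,p_k\mid k\in[n]\setminus\{i,j\}\}.
\]
We claim that $D(p_i,p_j,q)\neq0$ for all $q\in Q$. Otherwise there is a
non-trivial dependence
\[
  \mu q+\sum_{u\in B_{ij}}\lambda_up_u=0,
\]
and we may assume $\mu\geq0$. Let
$e=L_{ij}\cup\{u\in B_{ij}\mid\lambda_u>0\}$. By~\eqref{eq:signs}, $f_e$ is
positive on each $\chi(i,j,k)\,p_k$, and hence on $q$. It is also positive on
each $\lambda_up_u$ with $\lambda_u\neq0$. So $f_e$ maps the left-hand side to
a positive number, a contradiction.

As $Q$ is connected, $D(p_i,p_j,\cdot)$ has constant sign on $Q$. Therefore
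\[
  \sigma(i,j,k)=\chi(i,j,k)\cdot\sgn D(p_i,p_j,p_k)
\]
is non-zero and independent of $k$. Both factors are alternating, so $\sigma$
is symmetric. Thus $\sigma$ does not change when any one element of a triple is
replaced, which means that it is constant.

Since $D\neq0$, the $p_u$ with $u\in Z$ are linearly independent. Choose a
basis of $\R^{d+1}$ that ends with them, and let $a_i$ consist of the first
three coordinates of $p_i$ in this basis. Then $\det(a_i,a_j,a_k)$ is a fixed
non-zero multiple of $D(p_i,p_j,p_k)$. Hence either $a_1,\dots,a_n$ or
$-a_1,\dots,-a_n$ realize $\chi$. \qed
\end{proof}

Together with Theorem~\ref{thm:mnev}, the two lemmas prove the hardness in
Theorem~\ref{thm:halfspaces}.

\section{Hardness for Convex, Bi-curved, and Difference-separable Sets --
Proof of Theorem~\ref{thm:translates}}\label{sec:translates}

Fix a convex set $C\subseteq\R^d$. Each of the two geometric hypotheses gives
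one direction of the passage between halfspaces and translates of $C$.

\begin{lemma}\label{lem:totranslates}
If $C$ is bi-curved, then every hypergraph representable by halfspaces in
$\R^d$ is representable by translates of $C$.
\end{lemma}
\begin{proof}
Call a vector $g\neq0$ \emph{good} if $\langle g,\cdot\rangle$ attains its
minimum over $\overline C$ at a point with a unique supporting hyperplane. Let
$v$ be as in the definition of bi-curved, and let $\beta\neq0$. The only
minimizer for $\beta v$ is one of the two touching points. By compactness, the
minimizers for $g$ tend to this point as $g\to\beta v$. So all vectors close
enough to $\beta v$ are good.

Take $p_u$ and $f_e$ as in~\eqref{eq:signs}. In orthonormal coordinates
$(x,y)\in\R^{d-1}\times\R$ with $v=(0,1)$, write
$f_e(x,y)=\langle\alpha_e,x\rangle+\beta_ey+\gamma_e$. After a perturbation,
$\beta_e\neq0$. Replacing every $\alpha_e$ by $\varepsilon\alpha_e$ and every
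point $(x,y)$ by $(x/\varepsilon,y)$ changes none of the values $f_e(p_u)$.
Taking $\varepsilon>0$ small, we may thus assume that the gradient $g_e$ of
every $f_e$ is good. Let $c_e\in\overline C$ be a minimizer witnessing this,
and let $o_e$ be a zero of $f_e$.

We claim that for small $t>0$, the points $tp_u$ and the translates
$C+to_e-c_e$ form a representation. The point of $u$ lies in the translate of
$e$ if and only if
\[
  r(t):=c_e+t(p_u-o_e)\in C,
\]
and we have $\langle g_e,r(t)\rangle=\langle g_e,c_e\rangle+tf_e(p_u)$.

If $u\notin e$, this value is below the minimum over $\overline C$, so
$r(t)\notin C$ for all $t>0$. If $u\in e$, the ray $\{r(t)\mid t>0\}$ lies
strictly on the same side of the supporting hyperplane at $c_e$ as the interior
of $C$. It must meet that interior, since a hyperplane separating the two would
be a second supporting hyperplane at $c_e$. By convexity, $r(t)\in C$ for all
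small $t>0$. There are finitely many pairs $(u,e)$, so one $t$ works for all of
them. \qed
\end{proof}

\begin{lemma}\label{lem:tohalfspaces}
If $C$ is difference-separable, then every hypergraph that is closed under
complements and representable by translates of $C$ is representable by
halfspaces in $\R^d$.
\end{lemma}
\begin{proof}
Let $C_1$ and $C_2$ represent $e$ and $V\setminus e$. The points of $e$ lie in
$C_1\setminus C_2$ and all other points lie in $C_2\setminus C_1$. A hyperplane
strictly separating these two sets bounds a halfspace that represents $e$. \qed
\end{proof}

Recall that $H_\chi$ is closed under complements. By
Lemmas~\ref{lem:totranslates} and~\ref{lem:tohalfspaces}, it is representable
by translates of $C$ exactly when it is representable by halfspaces. By
Lemmas~\ref{lem:complete} and~\ref{lem:sound}, this happens exactly when $\chi$
is realizable. Theorem~\ref{thm:mnev} now gives \ER-hardness, and
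Theorem~\ref{thm:translates} is proved.

\begin{remark}
Three variants follow from the same reduction.
\begin{enumerate}
\item Hardness holds for every family that contains the translates of a
bi-curved convex set and in which the differences of any two members are
strictly separated by a hyperplane. This covers homothets with that property,
such as the family of all balls (compare~\cite{journal,peters}).
\item For closed $C$, weak separation suffices. Given a representation, enlarge
all translates by a common factor slightly above $1$ about interior points, and
scale the picture back. No point is then on the boundary of a translate, so in
Lemma~\ref{lem:tohalfspaces} no point is on the separating hyperplane.
\item One may allow $C$ to have dimension $d'$ with $2\leq d'<d$, reading the
hypotheses within its affine hull. Build $H_\chi$ for $d'$. As $V$ is a
hyperedge, all points of a representation, and all translates containing one of
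them, lie in a single translate of that hull.
\end{enumerate}
\end{remark}

\section{Future directions}

The proof shows where each hypothesis is needed. The second smooth piece of the
boundary enters only because the coefficients $\beta_e$ in
Lemma~\ref{lem:totranslates} take both signs. Bertschinger et
al.~\cite{source} ask whether one curved piece is enough, and our argument does
not decide this. Difference-separability enters only in
Lemma~\ref{lem:tohalfspaces}. To remove it for $d\geq3$, one could look for
additional vertices and hyperedges that force complementary hyperedges to have
disjoint convex hulls.

\end{document}
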